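\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\vp}{\varphi}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clv}{\mathcal{V}}

\begin{document}

\title[Factorizations of contractions by a reflection]
{Factorizations of Contractions by a Square Root and a Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Sz.-Nagy and Foias, a pure contraction $T$ is a
compressed shift. Das, Sarkar and Sarkar proved that commuting
contractions $T_1,T_2$ with $T=T_1T_2$ dilate to a
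Berger--Coburn--Lebow pair of isometries, and that on the model space
of $T$ they are compressions of polynomials of degree at most one.

We deduce their theorem from the one-variable model, applied to the
square root
$\left[\begin{smallmatrix}0&T_1\\T_2&0\end{smallmatrix}\right]$ of
$T\oplus T$. If $S$ is the shift dilating this matrix, the flip of the
two summands extends to a reflection $W$ commuting with $S^2$, and the
required pair is $(SW,WS)$. The proof needs no identity between the
defect operators of $T_1$ and $T_2$, no extension of an isometry to a
unitary, no transfer function and no division into cases. The same few
lines prove And\^o's theorem. We also recover the associated von
Neumann inequality on a variety.
\end{abstract}

\maketitle

\section{Introduction}

A contraction $T$ on a Hilbert space $\clh$ is called \textit{pure} if
$T^{*n}\to0$ strongly. The Wold--von Neumann decomposition identifies
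the pure isometries: they are the shifts $M_z$ on the Hardy spaces
$H^2_{\cle}(\D)$ of power series with square summable coefficients in
a Hilbert space $\cle$. The shifts also model all pure contractions.
Put $D_T=(I-TT^*)^{1/2}$ and $\cld_T=\overline{\operatorname{ran}}\,D_T$,
and let operators between coefficient spaces act on Hardy spaces
coefficientwise.

\begin{thm}[Sz.-Nagy and Foias \cite{NF}]\label{NF}
Let $T$ be a pure contraction on $\clh$.
\begin{enumerate}
\item[(a)] The formula $\Pi_Th=\sum_{n\ge0}z^nD_TT^{*n}h$ defines an
isometry $\Pi_T:\clh\to H^2_{\cld_T}(\D)$ with $M_z^*\Pi_T=\Pi_TT^*$.
\item[(b)] If $\Gamma:\clh\to H^2_{\cle}(\D)$ is an isometry with
$M_z^*\Gamma=\Gamma T^*$, then $\Gamma=V\Pi_T$ for some isometry
$V:\cld_T\to\cle$.
\end{enumerate}
\end{thm}

Berger, Coburn and Lebow \cite{BCL} found all the ways of writing a
shift as a product of two commuting isometries. By a \textit{triple}
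$(\cle,U,P)$ we mean a Hilbert space $\cle$ together with a unitary
$U$ and an orthogonal projection $P$ on it. A triple determines
\[
\Phi(z)=(P+zP^\perp)U^*,\qquad \Psi(z)=U(P^\perp+zP).
\]
The multiplication operators $M_\Phi$ and $M_\Psi$ on $H^2_\cle(\D)$
are isometries with $M_\Phi M_\Psi=M_\Psi M_\Phi=M_z$, and the result
of \cite{BCL} is that there are no other such factorizations.

Das, Sarkar and Sarkar extended this description to pure contractions.
We say that $(T_1,\dots,T_k)$ on $\clh$ \textit{dilates} to
$(X_1,\dots,X_k)$ on $\clk$ if one isometry $\Gamma:\clh\to\clk$
satisfies $X_j^*\Gamma=\Gamma T_j^*$ for all $j$. Equivalently, the
first tuple is unitarily equivalent to the compression of the second
to a subspace invariant under all the $X_j^*$.

\begin{thm}[Das, Sarkar and Sarkar \cite{DSS}]\label{main}
Let $T$ be a pure contraction on $\clh$, with model space
$\clq=\Pi_T\clh$, and let $T_1,T_2$ be commuting contractions on
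$\clh$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T=T_1T_2$.
\item[(ii)] $(T_1,T_2,T)$ dilates to $(M_\Phi,M_\Psi,M_z)$ for some
triple $(\cle,U,P)$.
\item[(iii)] There are $\clb(\cld_T)$-valued polynomials $\vp,\psi$ of
degree at most one such that $\clq$ is invariant under $M_\vp^*$ and
$M_\psi^*$, the unitary $\Pi_T:\clh\to\clq$ carries $(T_1,T_2)$ to
$(P_\clq M_\vp|_\clq,P_\clq M_\psi|_\clq)$, and
\begin{equation}\label{products}
P_\clq M_z|_\clq=P_\clq M_{\vp\psi}|_\clq=P_\clq M_{\psi\vp}|_\clq .
\end{equation}
\end{enumerate}
Given any triple as in \textup{(ii)}, one may take $\vp=V^*\Phi V$ and
$\psi=V^*\Psi V$ in \textup{(iii)}, for an isometry $V:\cld_T\to\cle$.
\end{thm}

The difficulty lies in (i)$\Rightarrow$(ii). The proof in \cite{DSS},
which builds on \cite{DS}, has three steps. First, an identity between
defect operators, going back to And\^o \cite{An}, shows that
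\begin{equation}\label{ando}
(D_{T_1}T_2^*h,\,D_{T_2}h)\longmapsto(D_{T_1}h,\,D_{T_2}T_1^*h)
\end{equation}
is isometric. Second, this map is extended to a unitary, after adding
an infinite dimensional space if necessary. Third, the two dilation
relations are verified through the transfer functions of two unitary
block matrices. Sau \cite{Sau} and Ball and Sau \cite{BS} remove the
purity assumption and carry out the third step by direct computation
with operator equations. Their constructions keep the first two steps,
as do those of \cite{BD} for hypercontractions and of \cite{JP} for
strict contractions.

Our proof replaces all three steps by one observation. Commutativity
says that
\begin{equation}\label{R}
R=\begin{bmatrix}0&T_1\\T_2&0\end{bmatrix}
\quad\text{satisfies}\quad
R^2=\begin{bmatrix}T_1T_2&0\\0&T_1T_2\end{bmatrix},
\end{equation}
so $R^2$ commutes with the flip $h\oplus k\mapsto k\oplus h$. Dilate
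the single contraction $R$ to a shift $S$. The flip is a reflection,
that is, a self-adjoint unitary, and a reflection is easy to lift,
because its eigenspaces generate orthogonal reducing subspaces of
$S^2$. If $W$ is the lift, then $(SW,WS)$ is the pair we want. No
choice is made along the way, and we use neither And\^o's theorem, nor
commutant lifting, nor the theorem of \cite{BCL}.

The separate ingredients are old. Off-diagonal $2\times2$ matrices are
a standard device, and the lifting of a reflection is the familiar
fact that the minimal isometric dilation of a direct sum splits
accordingly. Making two isometries commute by multiplying them on
opposite sides by a unitary and its inverse is And\^o's idea (see
\cite{An} and \cite[Section I.6]{NF}). What we have not found in the
literature is their combination in Theorem \ref{key}, which obtains
that unitary from the one-variable dilation of $R$. The compression in
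Section \ref{Fact} and the eigenvalue argument in Section \ref{vN}
follow \cite{DSS}.

Section \ref{prel} recalls the proof of Theorem \ref{NF} and constructs
the reflection. Section \ref{DPI} writes $(SW,WS)$ in the form
$(M_\Phi,M_\Psi)$, and Section \ref{Fact} completes the proof of
Theorem \ref{main}. Section \ref{vN} treats the application to the von
Neumann inequality.

\section{Preliminaries}\label{prel}

To keep the paper self-contained we include the standard proof of the
one-variable theorem.

\begin{proof}[Proof of Theorem \ref{NF}]
(a) The terms $\|D_TT^{*n}h\|^2=\|T^{*n}h\|^2-\|T^{*(n+1)}h\|^2$ sum
to $\|h\|^2$ by purity. The relation $M_z^*\Pi_T=\Pi_TT^*$ is read off
from the coefficients.

(b) We have
$\|(\Gamma h)(0)\|^2=\|\Gamma h\|^2-\|M_z^*\Gamma h\|^2=\|D_Th\|^2$,
so $VD_Th=(\Gamma h)(0)$ defines an isometry $V:\cld_T\to\cle$. The
$n$th coefficient of $\Gamma h$ is $(\Gamma T^{*n}h)(0)=VD_TT^{*n}h$.
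\end{proof}

The next theorem is the heart of the paper. It does not require
purity.

\begin{thm}\label{key}
Let $T_1,T_2$ be commuting contractions on $\clh$ and let $R$ be as in
\eqref{R}. Let $S$ be an isometry on a Hilbert space
$\clk\supseteq\clh\oplus\clh$ with $S^*|_{\clh\oplus\clh}=R^*$. Then
there is a reflection $W$ on $\clk$ which commutes with $S^2$ and
satisfies $W(h\oplus k)=k\oplus h$. The isometries $SW$ and $WS$
commute, their product is $S^2$, and
\[
(SW)^*(h\oplus0)=T_1^*h\oplus0,\qquad
(WS)^*(h\oplus0)=T_2^*h\oplus0\qquad(h\in\clh).
\]
\end{thm}

\begin{proof}
By \eqref{R}, the orthogonal subspaces
$\cll_\pm=\{h\oplus(\pm h):h\in\clh\}$ are both invariant under
$S^{*2}$. Put
\[
\clm=\overline{\operatorname{span}}\,\{S^{2n}x:x\in\cll_-,\ n\ge0\},
\qquad W=I-2P_\clm .
\]
Since $S^{*2}S^2=I$ and $S^{*2}\cll_-\subseteq\cll_-$, the subspace
$\clm$ reduces $S^2$. Hence $W$ commutes with $S^2$. Also $\clm$
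contains $\cll_-$ and is orthogonal to $\cll_+$, because
\[
\langle S^{2n}x,y\rangle=\langle x,S^{*2n}y\rangle=0
\qquad(x\in\cll_-,\ y\in\cll_+).
\]
So $W=\pm I$ on $\cll_\pm$, which means that $W(h\oplus k)=k\oplus h$.
Finally, $(SW)(WS)=S^2=WS^2W=(WS)(SW)$, and
\begin{align*}
WS^*(h\oplus0)&=W(0\oplus T_1^*h)=T_1^*h\oplus0,\\
S^*W(h\oplus0)&=S^*(0\oplus h)=T_2^*h\oplus0.\qedhere
\end{align*}
\end{proof}

Sz.-Nagy's isometric dilation theorem \cite[Section I.4]{NF} supplies
such an $S$ for every contraction $R$. Thus Theorem \ref{key} also
proves And\^o's theorem \cite{An} that any two commuting contractions
dilate to commuting isometries.

\section{Dilating to pure isometries}\label{DPI}

When $T_1T_2$ is pure, $S$ can be taken to be a shift, and it remains
only to write $SW$ and $WS$ in coordinates.

\begin{thm}\label{dilation}
Let $T_1,T_2$ be commuting contractions on $\clh$ such that $T=T_1T_2$
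is pure. Then $(T_1,T_2,T)$ dilates to $(M_\Phi,M_\Psi,M_z)$ for some
triple $(\cle,U,P)$.
\end{thm}

\begin{proof}
The contraction $R$ is pure because $R^2=T\oplus T$ is. Put
$\clf=\cld_R$ and use $\Pi_R$ to regard $\clh\oplus\clh$ as a subspace
of $\clk=H^2_\clf(\D)$. Let $S$ be the shift on $\clk$, and let $W$ be
given by Theorem \ref{key}.

Put $\cle=\clf\oplus\clf$, and identify $\clk$ with $H^2_\cle(\D)$ by
taking coefficients two at a time:
\[
\sum_{n\ge0}a_nz^n\longleftrightarrow\sum_{n\ge0}(a_{2n},a_{2n+1})z^n .
\]
Then $S^2=M_z$ and $S(f,g)=(zg,f)$. With $J(x,y)=(y,x)$ and
$P(x,y)=(0,y)$ on $\cle$, this reads
\[
S=M_{P+zP^\perp}J=JM_{P^\perp+zP}.
\]
The reflection $W$ commutes with $M_z$, hence with $M_z^*$. It
therefore preserves the constants $\cle=\ker M_z^*$ and acts
coefficientwise as a reflection on $\cle$. For the unitary $U=WJ$ we
have $U^*=JW$, and so
\[
SW=M_{P+zP^\perp}U^*=M_\Phi,\qquad WS=UM_{P^\perp+zP}=M_\Psi .
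\]
By Theorem \ref{key}, the isometry $\Gamma h=h\oplus0$ gives the
required dilation.
\end{proof}

For finite dimensional defect spaces, the space $\cle$ above is twice
as large as the one in \cite{DSS}. It can be cut down afterwards by
linear algebra. This plays no part in Theorem \ref{main}, and serves
only to give matrices of the same size as in \cite{DSS} in Section
\ref{vN}.

\begin{propn}\label{finite}
If $m=\dim\cld_{T_1}+\dim\cld_{T_2}$ is finite, the triple in Theorem
\ref{dilation} can be chosen with $\dim\cle=m$.
\end{propn}

\begin{proof}
Keep the notation of the last proof. Since $D_R=D_{T_1}\oplus D_{T_2}$,
the space $\clf$ is the orthogonal sum of $\clf_1=\cld_{T_1}\oplus0$
and $\clf_2=0\oplus\cld_{T_2}$. The subspace
$\cle_0=\{(x,y):x\in\clf_1,\ y\in\clf_2\}$ of $\cle$ has dimension $m$
and reduces $P$.

As $R$ is off-diagonal, the coefficients of $\Pi_R(h\oplus0)$ lie
alternately in $\clf_1$ and $\clf_2$, and those of $\Pi_R(0\oplus h)$
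lie alternately in $\clf_2$ and $\clf_1$. Hence both $\Gamma h$ and
$U^*\Gamma h=JW\Gamma h$ belong to $H^2_{\cle_0}(\D)$. So $U^*$ maps
the span of the coefficients of all the $\Gamma h$, a subspace of
$\cle_0$, isometrically into $\cle_0$. As $m<\infty$, there is a
unitary $U_0$ on $\cle_0$ with $U_0^*\Gamma=U^*\Gamma$. The relations
$M_\Phi^*\Gamma=\Gamma T_1^*$ and $M_\Psi^*\Gamma=\Gamma T_2^*$ can be
written as
\[
(P+M_z^*P^\perp)\Gamma=U^*\Gamma T_1^*,\qquad
(P^\perp+M_z^*P)U^*\Gamma=\Gamma T_2^* .
\]
They involve $U$ only through $U^*\Gamma$, so they hold for the triple
$(\cle_0,U_0,P|_{\cle_0})$ as well.
\end{proof}

\section{Factorizations}\label{Fact}

We now return to the model space of $T$. Write $\Pi=\Pi_T$.

\begin{proof}[Proof of Theorem \ref{main}]
The requirements in (iii) that precede \eqref{products} say exactly
that
\begin{equation}\label{intertwine}
M_\vp^*\Pi=\Pi T_1^*,\qquad M_\psi^*\Pi=\Pi T_2^* .
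\end{equation}
When these hold,
$\Pi^*M_{\vp\psi}\Pi=T_1T_2=T_2T_1=\Pi^*M_{\psi\vp}\Pi$, whereas
$\Pi^*M_z\Pi=T$. So in the presence of \eqref{intertwine}, condition
\eqref{products} is equivalent to (i). In particular, (iii) implies
(i). By Theorem \ref{dilation}, (i) implies (ii).

Assume (ii), with isometry $\Gamma$. Then
$\Gamma T^*=M_\Psi^*M_\Phi^*\Gamma=\Gamma(T_1T_2)^*$, so (i) holds. By
Theorem \ref{NF}(b), $\Gamma=V\Pi$ for an isometry $V:\cld_T\to\cle$.
The polynomials $\vp=V^*\Phi V$ and $\psi=V^*\Psi V$ have degree at
most one, and
\[
M_\vp^*\Pi=V^*M_\Phi^*\Gamma=V^*\Gamma T_1^*=\Pi T_1^*,\qquad
M_\psi^*\Pi=V^*M_\Psi^*\Gamma=V^*\Gamma T_2^*=\Pi T_2^* .
\]
This is \eqref{intertwine}. Together with (i) it gives (iii) and the
last assertion of the theorem.
\end{proof}

In (iii) we have named the unitary that implements the equivalence, as
is needed for the equality $T=T_1T_2$. Suppose instead that
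$(T_1,T_2)$ is carried to the two compressions by some other unitary.
The compressions are then still commuting contractions with product
$P_\clq M_z|_\clq$, and pulling them back by $\Pi$ factors $T$. This
gives the formulation in \cite[Corollary 4.2]{DSS}.

\section{von Neumann inequality}\label{vN}

We finish with the application given in \cite{DSS}, an inequality of
the type introduced by Agler and McCarthy \cite{AM}.

\begin{thm}
Let $T_1,T_2$ be commuting contractions on $\clh\ne\{0\}$ with
$T_1T_2$ pure and $m=\dim\cld_{T_1}+\dim\cld_{T_2}<\infty$. There is a
triple $(\mathbb{C}^m,U,P)$ such that the algebraic variety
\[
\clv=\{(z_1,z_2)\in\overline{\D}^2:
\det(\Phi(z_1z_2)-z_1I)=\det(\Psi(z_1z_2)-z_2I)=0\}
\]
satisfies $\|p(T_1,T_2)\|\le\sup_{\clv}|p|$ for every
$p\in\mathbb{C}[z_1,z_2]$.
\end{thm}

\begin{proof}
Take the triple of Proposition \ref{finite}. Then
$p(T_1,T_2)=\Gamma^*p(M_\Phi,M_\Psi)\Gamma$, so
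\[
\|p(T_1,T_2)\|\le\sup_{|\zeta|=1}\|p(\Phi(\zeta),\Psi(\zeta))\| .
\]
For $|\zeta|=1$, the matrices $\Phi(\zeta)$ and $\Psi(\zeta)$ are
commuting unitaries with product $\zeta I$. They have a common
orthonormal eigenbasis, so the norm on the right equals
$|p(\lambda_1,\lambda_2)|$ for one of their joint eigenvalues
$(\lambda_1,\lambda_2)$. Since $|\lambda_1|=|\lambda_2|=1$ and
$\lambda_1\lambda_2=\zeta$, this point lies in $\clv$.
\end{proof}

The variety is proper, since at $z_2=0$ the first determinant is, up
to sign, the characteristic polynomial of $\Phi(0)$.

\end{document}
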